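\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caX}{\mathcal{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

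\begin{document}

\title[Higher cycles and framed mixed Hodge structures]
{Higher cycles and framed mixed Hodge structures without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil, Goswami and Pearlstein have associated a framed mixed Hodge
structure with any two properly intersecting higher cycles of
complementary codimensions. We give a short proof of their theorem. Our
mixed Hodge structure is a cohomology group of an explicit complex of
sheaves, and both halves of the framing come from one estimate for the
weights contributed by the intersection of the cycles. We also show that
it is equivalent to the original one, so that it has the same heights.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
Let $X$ be a smooth complex projective variety of dimension $d$. Suppose
that $Z$ and $W$ are disjoint, homologically trivial cycles on $X$ whose
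codimensions satisfy $p+q=d+1$. Hain \cite{Hain} showed that their
archimedean height can be read from the mixed Hodge structure
$\rH^{2p-1}(X\setminus|Z|,|W|)(p)$, in which $Z$ gives a vector of weight
$0$ and $W$ gives a functional on the part of weight $-2$.

Burgos Gil, Goswami and Pearlstein extended this picture to higher cycles
in $Z^{*}(X,n)_{00}$. They treated $n=1$ under a genericity assumption in
\cite{BGP1}, and all $n\ge1$ in \cite{BGP2}. The obstacle is that higher
cycles do meet each other, and can meet the faces of the cube in a very
singular way. As a result, the relative cohomology groups containing the
two cycle classes need not be dual. In \cite{BGP2} a pairing is obtained
after a sequence of blow-ups. The exceptional divisors are sorted into
six families, and the classes are lifted one blow-up at a time. This uses
the relative cohomology of projective bundles, an exceptional
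cup-product, and differential forms with growth conditions. We know of no
other proof. The aim of this note is to give one that needs none of these
steps.

\subsection*{The mixed Hodge structure of a pair of higher cycles}
Put $\square=\P^1\setminus\{1\}$, and let $\partial\square^n$ be the
locus in $\square^n$ where some coordinate is $0$ or $\infty$. We write
$\Gr_k$ for the graded pieces of the weight filtration. A refined cycle
$Z\in Z^p(X,n)_{00}$ has a class (see \S\ref{sec:class})
\[
 \cl(Z)\in\Gr_0H_Z,\qquad
 H_Z=\rH^{2p-1}\bigl((X\times\square^n)\setminus|Z|,\,
 (X\times\partial\square^n)\setminus|Z|\bigr)(p).
\]
The following is the Main Theorem of \cite{BGP2}, with the relation
between the framing and the cycle classes made explicit.

\begin{mainthm}
Let $n\ge1$, and let $Z\in Z^p(X,n)_{00}$ and $W\in Z^q(X,n)_{00}$ be
properly intersecting refined cycles with $p+q=d+n+1$. The mixed Hodge
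structure $H_{Z,W}$ of Definition \ref{df:H} comes with morphisms
\[
 H_W^\vee(n+1)\xrightarrow{\ \iota\ }H_{Z,W}\xrightarrow{\ \rho\ }H_Z,
\]
and there are unique morphisms of Hodge structures
\[
 \phi_Z\colon\Q(0)\to\Gr_0H_{Z,W},\qquad
 \psi_{W^\vee}\colon\Gr_{-2n-2}H_{Z,W}\to\Q(n+1)
\]
such that $\rho(\phi_Z(1))=\cl(Z)$ and $\psi_{W^\vee}\circ\iota$ is
evaluation at $\cl(W)$.
\end{mainthm}

Up to isomorphism, $H_{Z,W}$ and its framing depend only on $Z$ and $W$.
Since the purpose of the theorem is to define heights, it matters that we
obtain the same invariant as \cite{BGP2}. We check this in Theorem
\ref{thm:comp}: our structure and theirs admit framed morphisms to a
common third one.

\subsection*{Main ingredients of the proof}
We treat the two cycles differently. For $W$ we take the Verdier dual
$\caM$ of the complex that computes $H_W$. For $Z$ we view the cycle
class as a morphism of complexes and take its cone $\caC$. Then $H_{Z,W}$
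is a cohomology group of $\caC\otimes\caM$. The cone is built from
constant sheaves, so the singularities of $Z$ never have to be examined.
The two cycles interact only through the cohomology of their
intersection, and a dimension count puts its weights in $[-2n,-2]$.
This interval contains neither $0$ nor $-2n-2$, and the theorem follows.

Several ideas are borrowed. The class $\cl(Z)$ comes from \cite{BGP1}.
Multiplying it by $\bigwedge dt_i/t_i$ on a second cube is the starting
point of \cite{BGP2}. The dimension count also appears there, applied to
the centers of the blow-ups. For disjoint ordinary cycles, Beilinson
\cite[\S2]{Bei} has described Hain's structure by cones of cycle classes.
What we add is the complex $\caC\otimes\caM$, for which the dimension
count alone gives both halves of the framing. To put Hodge structures on
sheaf cohomology we use Saito's mixed Hodge modules, but only through the
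formal properties listed in \S\ref{sec:mhm}.

\subsection*{Layout}
Section \ref{sec:prelim} fixes notation and recalls the cycle class.
Section \ref{sec:cohom} contains the weight estimate and a duality
computation, and Section \ref{sec:main} proves the Main Theorem. These
three sections use no result of \cite{BGP1} or \cite{BGP2}. Section
\ref{sec:comp}, which is not needed for the proof, compares the two
constructions.

\section{Preliminaries}\label{sec:prelim}
Varieties are complex, quasi-projective and possibly reducible.
Cohomology has rational coefficients. We fix $n\ge1$.

\subsection{Mixed Hodge modules}\label{sec:mhm}
For a variety $T$, let $D(T)$ be the bounded derived category of mixed
Hodge modules on $T$. All functors are derived. We use the following
standard facts.
\begin{enumerate}[(i)]
\item There is a conservative functor from $D(T)$ to constructible
complexes on $T$. The six operations and Verdier duality lift to the
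categories $D(T)$, together with the usual adjunctions and the purity and
K\"unneth isomorphisms. For a point, $D(T)$ is the bounded derived
category of graded-polarizable mixed Hodge structures. In particular,
distinguished triangles give long exact sequences of mixed Hodge
structures. See \cite[\S4]{Sa1} and \cite[\S1]{MSS}.
\item For a locally closed embedding $i\colon T'\to T$ and $K\in D(T)$,
put $K_{T'}=i_!i^*K=K\otimes\Q_{T'}$. If $T'$ is closed and $j$ is the
inclusion of its complement, there are distinguished triangles
\cite[\S4.4]{Sa1}
\[
 K_{T\setminus T'}\to K\to K_{T'}\xrightarrow{+1},\qquad
 i_*i^!K\to K\to j_*j^*K\xrightarrow{+1}.
\]
\item On the cohomology of varieties and of pairs one recovers Deligne's
mixed Hodge structures \cite{Sa2}. Thus $\rH^*(T)$ has weights in
$[0,2\dim T]$ \cite[8.2.4]{De3}.
\end{enumerate}
Let $T'\subset T$ be locally closed. Applying (iii) to $\overline{T'}$
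and to $\overline{T'}\setminus T'$, we get from the first triangle that
\begin{equation}\label{eq:weights}
 \rH^*(T,\Q_{T'})\ \text{has weights in}\ [0,2\dim T'].
\end{equation}
We will often use that each $\Gr_k$ is an exact functor.

\subsection{Two complexes on the cube}
Put $P=(\P^1)^n$ and $V=X\times\square^n$. Consider the open embeddings
\[
 \square^n\setminus\partial\square^n\xrightarrow{\ u\ }\square^n
 \xrightarrow{\ v\ }P,
\]
and define the \emph{relative} and the \emph{logarithmic} complex by
\[
 \caR=u_!\Q\in D(\square^n),\qquad \caL=v_!u_*\Q\in D(P).
\]
The pullback of a complex by a projection is denoted by the same symbol.

Both complexes are external powers of the ones for $n=1$. In that case
$\caR$ computes $\rH^*(\square,\{0,\infty\})$ and $\caL$ computes
$\rH^*(\P^1\setminus\{0,\infty\},\{1\})$. So for every $n$ their
cohomology is concentrated in degree $n$, where it is $\Q(0)$ and
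$\Q(-n)$ respectively. Let
\[
 \alpha\in\rH^n(P,\caL)(n)
\]
be the generator represented by $(-1)^n\bigwedge_{i=1}^n dt_i/t_i$. By
the K\"unneth formula, $\rH^r(V,\caR)=\rH^{r-n}(X)$.

\subsection{Higher cycles and their classes}\label{sec:class}
A \emph{face} $F$ of $\square^n$ is obtained by setting some coordinates,
possibly none, equal to $0$ or $\infty$. A \emph{refined cycle}
$Z\in Z^p(X,n)_{00}$ is a cycle of codimension $p$ on $V$ with two
properties. Its support $|Z|$ meets every $X\times F$ properly, and its
restriction to $X\times F$ is the zero cycle whenever $F$ has codimension
one. Two such cycles, of codimensions $p$ and $q$, \emph{intersect
properly} if the intersection of the pullbacks of their supports by the
two projections $X\times\square^{2n}\to V$ meets $X\times F$ in
codimension at least $p+q$, for every face $F$ of $\square^{2n}$.

The next lemma is contained in \cite[\S3]{BGP1}. We include its proof.

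\begin{lem}\label{lem:class}
Let $Z\in Z^p(X,n)_{00}$ be a refined cycle.
\begin{enumerate}[\rm(i)]
\item The group $\rH^r_{|Z|}(V,\caR)(p)$ vanishes for $r<2p$. For $r=2p$
it is the space of refined $\Q$-cycles of codimension $p$ supported on
$|Z|$, and it has type $(0,0)$.
\item We have $\rH^{2p-2}(V\setminus|Z|,\caR)=\rH^{2p-n-2}(X)$, and
$H_Z=\rH^{2p-1}(V\setminus|Z|,\caR)(p)$ fits in an exact sequence
\[
 0\to\rH^{2p-n-1}(X)(p)\to H_Z\to\rH^{2p}_{|Z|}(V,\caR)(p)\to0.
\]
In particular, the weights of $H_Z$ belong to $\{-n-1,0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
On $V$ the sheaf $\caR$ has a resolution whose term of degree $k\ge0$ is
$\bigoplus_{\codim F=k}\Q_{X\times F}$. By purity, the cohomology of
$X\times F$ with supports in $|Z|$ vanishes in degrees below $2p$. In
degree $2p$ it has type $(p,p)$, with a basis given by the components of
$|Z|\cap(X\times F)$. Hence $\rH^r_{|Z|}(V,\caR)$ vanishes for $r<2p$,
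and for $r=2p$ it is the kernel of the restriction of cycles to the faces
of codimension one. This proves (i).

Part (ii) follows from (i) and the long exact sequence of cohomology with
supports. The map $\rH^{2p}_{|Z|}(V,\caR)(p)\to\rH^{2p-n}(X)(p)$ is zero
because its target is pure of weight $-n\neq0$.
\end{proof}

We denote by $\cl(Z)\in\Gr_0H_Z$ the element that corresponds to $Z$.

\section{Cohomological results}\label{sec:cohom}
From now on $Z$ and $W$ are as in the Main Theorem, and $m=2p+n-1$. We
work on
\[
 Y=X\times\square^n\times P=V\times P,
\]
where only the second cube has been compactified. The complex $\caR$ is
pulled back to $Y$ from $\square^n$, and $\caL$ from $P$. Let
$Z_Y=|Z|\times P$. Let $W_Y$ be the preimage in $Y$ of the closure of
$|W|$ in $X\times P$. Put
\[
 S=Z_Y\cap W_Y,\qquad \caM=\caL_{Y\setminus W_Y}.
\]

\subsection{The weights of the intersection}

\begin{lem}\label{lem:key}
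For every locally closed subset $S'\subset S$, the weights of
$\rH^*(Y,\caL_{S'})(n)$ lie in $[-2n,-2]$.
\end{lem}
\begin{proof}
For $n=1$ there is a residue triangle
$\Q_\square\to\caL\to\Q_{\{0,\infty\}}(-1)[-1]\xrightarrow{+1}$ on
$\P^1$. Taking external products, we see that in general $\caL$ is an
iterated extension of the complexes $\Q_F(-k)[-k]$. Here $F$ runs over
the faces of $\square^n$, viewed as locally closed subsets of $P$, and
$k=\codim F$. So $\caL_{S'}$ is an iterated extension of the complexes
$\Q_{S'_F}(-k)[-k]$, where $S'_F=S'\cap(V\times F)$. Since the cycles
intersect properly,
\[
 \dim S'_F\le(d+2n-k)-(p+q)=n-1-k.
\]
By \eqref{eq:weights}, the weights of $\rH^*(Y,\Q_{S'_F})(-k)$ lie in
$[2k,2n-2]\subset[0,2n-2]$. It remains to twist by $n$.
\end{proof}

\subsection{Duality}
Put $N^r=\rH^r(Y,\caR\otimes\caM)(p+n)$.

\begin{lem}\label{lem:dual}
There is an isomorphism $N^m\cong H_W^\vee(n+1)$. Moreover
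$\Gr_0N^m=\Gr_0N^{m+1}=0$.
\end{lem}
\begin{proof}
The complex $\caM$ is pulled back from $X\times P$, where it is the
extension by zero of $u_*\Q$ from $V\setminus|W|$. On this smooth variety
of dimension $d+n$, the Verdier dual of $u_*\Q$ is $\caR(d+n)[2d+2n]$.
The K\"unneth formula for $Y=\square^n\times(X\times P)$ and Verdier
duality therefore give
\[
 N^r\cong\rH_c^{r-n}(V\setminus|W|,u_*\Q)(p+n)
 \cong\rH^{2d+3n-r}(V\setminus|W|,\caR)^\vee(p-d).
\]
We have $2d+3n-m=2q-1$ and $p-d=n+1-q$. Now apply Lemma
\ref{lem:class}(ii) to $W$. It shows that $N^m\cong H_W^\vee(n+1)$ has
weights in $\{-2n-2,-n-1\}$, and that
$N^{m+1}\cong\rH^{2q-n-2}(X)^\vee(p-d)$ is pure of weight $-n$.
\end{proof}

\begin{rmk}\label{rmk:sign}
The isomorphism depends on a generator of $\rH^n(\square^n,\caR)$. We
take the one dual to $\pm\alpha$, with the sign fixed as follows. Let
$U\subset Y\setminus(Z_Y\cup W_Y)$ be the open set where all $2n$
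coordinates are different from $0$, $1$ and $\infty$. Let $\alpha_1$ and
$\alpha_2$ be the classes on $U$ defined by $\alpha$ on the two cubes.
Then the transpose of $\rH^m_c(U)(p+n)\to N^m$ under Poincar\'e duality
is
\[
 H_W\to\rH^{2q+n-1}(U)(q+n),\qquad \xi\mapsto\xi\cup\alpha_1.
\]
\end{rmk}

\section{Main construction}\label{sec:main}

\subsection{The cone of the cycle class}
By adjunction, and by the vanishing in Lemma \ref{lem:class}(i),
\begin{align*}
 \Hom_{D(V)}\bigl(\Q_{|Z|}(-p)[-2p],\caR\bigr)
 &=\Hom_{D(\mathrm{pt})}\bigl(\Q(0),R\Gamma_{|Z|}(V,\caR)(p)[2p]\bigr)\\
 &=\Hom_{\mathrm{MHS}}\bigl(\Q(0),\rH^{2p}_{|Z|}(V,\caR)(p)\bigr).
\end{align*}
So $Z$ determines a morphism $z$ in $D(V)$. We complete it to a
distinguished triangle, which is unique up to isomorphism:
\begin{equation}\label{eq:cone}
 \Q_{|Z|}(-p)[-2p]\xrightarrow{\ z\ }\caR\longrightarrow\caC
 \xrightarrow{\ \partial\ }\Q_{|Z|}(-p)[1-2p].
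\end{equation}
Put $H_\caC=\rH^{2p-1}(V,\caC)(p)$. Since $\caC=\caR$ outside $|Z|$,
there is a restriction map $H_\caC\to H_Z$.

\begin{lem}\label{lem:cone}
The map $\partial\colon\Gr_0H_\caC\to\rH^0(|Z|)$ is an isomorphism. The
restriction $\Gr_0H_\caC\to\Gr_0H_Z$ is injective and sends
$c=\partial^{-1}(1)$ to $\cl(Z)$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:cone}, because
$\rH^{2p-1}(V,\caR)(p)$ and $\rH^{2p}(V,\caR)(p)$ are pure of weights
$-n-1$ and $-n$. Let $i$ and $j$ be the inclusions of $|Z|$ and of its
complement. By construction $z$ factors through $i_*i^!\caR$, so
\eqref{eq:cone} maps to the triangle
$i_*i^!\caR\to\caR\to j_*j^*\caR\xrightarrow{+1}$. On $\Gr_0$ the
restriction is therefore the map that sends a locally constant function
$a$ on $|Z|$ to the cycle $aZ$.
\end{proof}

\subsection{The framing}

\begin{df}\label{df:H}
The mixed Hodge structure of the pair $(Z,W)$ is
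\[
 H_{Z,W}=\rH^{2p+n-1}(Y,\caC\otimes\caM)(p+n).
\]
The morphism $\iota\colon H_W^\vee(n+1)\cong N^m\to H_{Z,W}$ is induced
by $\caR\to\caC$. The morphism $\caM\to\caL$ induces
\[
 \rho'\colon H_{Z,W}\to\rH^m(Y,\caC\otimes\caL)(p+n)\cong H_\caC,
\]
where the K\"unneth isomorphism identifies $x\cup\alpha$ with $x$. We
define $\rho$ as $\rho'$ followed by the restriction $H_\caC\to H_Z$.
\end{df}

\begin{proof}[Proof of the Main Theorem]
Put $K^r=\rH^r(Y,\caL_{Z_Y\setminus S})(n)$. Pull \eqref{eq:cone} back to
$Y$ and tensor it with $\caM$. Since
$\Q_{Z_Y}\otimes\caM=\caL_{Z_Y\setminus S}$, we obtain an exact sequence
\begin{equation}\label{eq:les1}
 K^{n-1}\to N^m\xrightarrow{\ \iota\ }H_{Z,W}\to K^n\to N^{m+1}.
\end{equation}
By the K\"unneth formula, $\rH^r(Y,\caL_{Z_Y})(n)=\rH^{r-n}(|Z|)$. So the
closed subset $S\subset Z_Y$ gives exact sequences
\[
 \rH^{r-1}(Y,\caL_S)(n)\to K^r\to\rH^{r-n}(|Z|)\to\rH^r(Y,\caL_S)(n).
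\]
By Lemma \ref{lem:key}, neither $0$ nor $-2n-2$ is a weight of the outer
terms. Hence
\begin{equation}\label{eq:K}
 \Gr_{-2n-2}K^{n-1}=\Gr_{-2n-2}K^n=0,\qquad
 \Gr_0K^n\xrightarrow{\ \sim\ }\rH^0(|Z|).
\end{equation}

In weight $-2n-2$, equations \eqref{eq:les1} and \eqref{eq:K} show that
$\iota$ induces an isomorphism
\[
 (\Gr_0H_W)^\vee(n+1)\xrightarrow{\ \sim\ }\Gr_{-2n-2}H_{Z,W}.
\]
As $\cl(W)$ is rational of type $(0,0)$, evaluation at $\cl(W)$ defines
the unique morphism $\psi_{W^\vee}$ with the required property.

In weight $0$, Lemma \ref{lem:dual} together with \eqref{eq:les1} and
\eqref{eq:K} gives isomorphisms
\[
 \Gr_0H_{Z,W}\xrightarrow{\ \sim\ }\Gr_0K^n\xrightarrow{\ \sim\ }\rH^0(|Z|).
\]
By the functoriality of the tensor product, their composition is
$\partial\circ\rho'$. By Lemma \ref{lem:cone}, $\rho'$ is then bijective
on $\Gr_0$, and $\rho$ is injective on $\Gr_0$. The element
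$\phi_Z(1)=\rho'^{-1}(c)$ is rational of type $(0,0)$, and it is the only
one that $\rho$ sends to $\cl(Z)$.
\end{proof}

\begin{rmk}
The composition $\rho\circ\iota$ factors as
\[
 H_W^\vee(n+1)\to\rH^m(Y,\caR\otimes\caL)(p+n)=\rH^{2p-n-1}(X)(p)\to H_Z.
\]
The second arrow is the inclusion of Lemma \ref{lem:class}(ii). By the
proof of Lemma \ref{lem:dual}, the first one is, up to sign, the
transpose of the same inclusion for $W$. So $H_{Z,W}$ glues the extension
of $Z$ and the dual extension of $W$ along the cohomology of $X$, as
Hain's biextension does.
\end{rmk}

\section{Comparison with the construction by blow-ups}\label{sec:comp}
A \emph{framed mixed Hodge structure} will mean a mixed Hodge structure
$H$ with morphisms $\phi\colon\Q(0)\to\Gr_0H$ and
$\psi\colon\Gr_{-2n-2}H\to\Q(n+1)$. The notion goes back to \cite{BGSV}.
A morphism $f\colon H\to H'$ is \emph{framed} if $f\phi=\phi'$ and
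$\psi'f=\psi$.

\subsection{The original construction}
Let $A_2\subset Y$ be the divisor where some coordinate of $P$ equals
$1$. Let $B_1$ and $B_2$ be the divisors where some coordinate of
$\square^n$, respectively of $P$, equals $0$ or $\infty$. In
\cite[\S5.2]{BGP2} one chooses an iterated blow-up $\overline\caX$ of
$X\times P\times P$. Let $\pi\colon\caX\to Y$ be its part over $Y$. The
map $\pi$ is proper, and it is an isomorphism outside $Z_Y\cup W_Y$. The
set $\caX\setminus U$ is a simple normal crossing divisor, and the
preimages of $Z_Y$, $W_Y$ and $S$ are unions of its components. Let
$\widehat B$ be the strict transform of $B_1$, and put
\[
 T_0=\pi^{-1}(A_2\cup S),\qquad T_1=\pi^{-1}(A_2\cup W_Y).
\]

Let $T$ be a union of components of $\caX\setminus U$, and let $T^c$ be
the union of the other components. Define $\caG(T)\in D(\caX)$ by
extending $\Q_U$ by zero to $\caX\setminus T^c$ and taking the direct
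image to $\caX$. Its cohomology is that of $\caX\setminus T^c$ relative
to $T$. By the K\"unneth formula in local coordinates, its stalks vanish
on all of $T$. Adjunction gives the following property.
\begin{enumerate}
\item[(E)] If $K\in D(\caX)$ restricts to $\Q$ on $U$ and to zero on
$T\setminus T^c$, there is a unique morphism $K\to\caG(T)$ that is the
identity on $U$.
\end{enumerate}
It provides products $\caG(T)\otimes\caG(T')\to\caG(T\cup T')$, and
morphisms $\caG(T)\to\caG(T')$ for $T'\subset T$. By uniqueness, any
diagram of morphisms obtained from (E) commutes. In particular we have a
morphism
\[
 H_1\to H_0,\qquad\text{where }
 H_i=\rH^m\bigl(\caX,\caG(\widehat B\cup T_i)\bigr)(p+n).
\]

Let $H^{\mathrm{bl}}$ be the framed structure of \cite[\S5.3]{BGP2}. It
is the cohomology of a pair in $\overline\caX$, and restriction to $\caX$
gives a morphism $H^{\mathrm{bl}}\to H_1$. Here, as in the proof of
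\cite[Theorem 5.6]{BGP2}, the components over $S$ that are not over $A_2$
are counted in the family called $F$ there. The functional on
$H^{\mathrm{bl}}$ factors through $H_1$, because it is the pairing with a
class relative to every boundary component removed in the definition of
$H_1$ \cite[Proposition 5.10]{BGP2}. So $H_1$ inherits a framing
$(\phi_1,\psi_1)$ for which $H^{\mathrm{bl}}\to H_1$ is framed.

The framing of $H^{\mathrm{bl}}$ is represented by the forms
$\eta_Z\wedge\alpha_2$ and $\eta_W\wedge\alpha_1$, where $\eta_Z$ and
$\eta_W$ represent the cycle classes \cite[Theorem 5.6]{BGP2}. We need
two consequences of that description.
\begin{enumerate}[(a)]
\item The pullback of $\psi_1$ to $\Gr_{-2n-2}\bigl(\rH_c^m(U)(p+n)\bigr)$
is the Poincar\'e pairing with $\cl(W)\cup\alpha_1$.
\item The image of $\phi_1(1)$ in $\Gr_0H_0$ is $\pi^*\cl(Z)\cup\alpha'$.
Here the first factor has coefficients in $\caG(\widehat B)$, and
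$\alpha'\in\Gr_0\bigl(\rH^n(\caX,\caG(T_0))(n)\bigr)$ is a class that
restricts to $\alpha_2$ on $U$.
\end{enumerate}

\subsection{Equivalence of the two structures}

\begin{thm}\label{thm:comp}
For every choice of $\overline\caX$ there are framed morphisms
\[
 H_{Z,W}\xrightarrow{\ f\ }H_1\longleftarrow H^{\mathrm{bl}}.
\]
\end{thm}
\begin{proof}
Put $\caM_0=\caL_{Y\setminus S}$. Property (E) gives morphisms
\[
 \pi^*\caC\to\caG(\widehat B),\qquad \pi^*\caM\to\caG(T_1),\qquad
 \pi^*\caM_0\to\caG(T_0).
\]
The product of the first two defines $f$. We show in three steps that $f$
is framed.

\emph{Step 1: $\psi_1f=\psi_{W^\vee}$.} Since $\iota$ is bijective in
weight $-2n-2$, the difference of the two functionals is evaluation at
some $\xi\in\Gr_0H_W$, that is, at a $\Q$-cycle supported on $|W|$. By
(a) and Remark \ref{rmk:sign}, the class $\xi\cup\alpha_1$ vanishes in
$\Gr_0\bigl(\rH^{2q+n-1}(U)(q+n)\bigr)$.

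Fix a component of $|W|$, and let $a$ be its multiplicity in $\xi$. Let
$\Omega$ be the set of smooth points of $W_Y$ that lie over this
component and outside $A_2\cup B_1\cup B_2\cup Z_Y$. Since
$\dim(S\setminus A_2)<n$, the set $\Omega$ is not empty, and it dominates
the first cube. The residue of $\xi\cup\alpha_1$ along $\Omega$ is
$\pm a\,\alpha_1|_\Omega$. A nonzero logarithmic form has a nonzero
cohomology class \cite[3.2.13, 3.2.14]{De2}. Thus $\alpha_1|_\Omega$ is a
nonzero rational class of type $(0,0)$ in $\rH^n(\Omega)(n)$, and it
stays nonzero in $\Gr_0$. Hence $a=0$, and so $\xi=0$.

\emph{Step 2: $f\phi_Z(1)$ and $\phi_1(1)$ have the same image in
$\Gr_0H_0$.} By Lemma \ref{lem:key}, $\alpha$ lifts to a class
$\tilde\alpha\in\Gr_0\bigl(\rH^n(Y,\caM_0)(n)\bigr)$. By \eqref{eq:cone},
the complex $\caC\otimes\caL_S$ is an extension of $\caL_S(-p)[1-2p]$ by
$\caL_{S\setminus B_1}$. So the same lemma shows that
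$\rH^*(Y,\caC\otimes\caL_S)(p+n)$ has negative weights. Therefore
\[
 \rH^m(Y,\caC\otimes\caM_0)(p+n)\to\rH^m(Y,\caC\otimes\caL)(p+n)
\]
is bijective on $\Gr_0$. It sends both $c\cup\tilde\alpha$ and the image
of $\phi_Z(1)$ to $c\cup\alpha$, so these two classes are equal. By Lemma
\ref{lem:cone}, the image of $f\phi_Z(1)$ in $\Gr_0H_0$ is then
$\pi^*\cl(Z)\cup\pi^*\tilde\alpha$.

By (b), it remains to see that $\pi^*\tilde\alpha=\alpha'$. Both classes
restrict to $\alpha_2$ on $U$. The step $F^n$ of the Hodge filtration of
$\rH^n(\caX,\caG(T_0))$ is represented by logarithmic $n$-forms on
$\overline\caX$, so it injects into $\rH^n(U)\otimes\mathbb{C}$. The
kernel of the restriction to $U$ thus has $F^n=0$, and its weights are
less than $2n$. This gives the equality.

\emph{Step 3: $\Gr_0H_1\to\Gr_0H_0$ is injective.} Put
$\caG_i=\pi_*\caG(\widehat B\cup T_i)$. By proper base change, $\caG_0$
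vanishes on $A_2\cup S$ and $\caG_1$ vanishes on $A_2\cup W_Y$. The
morphism $\caG_1\to\caG_0$ is an isomorphism outside $W_Y$, and both
complexes vanish on $S$. So its restriction to $Z_Y$ is an isomorphism.
Any class in the kernel of $H_1\to H_0$ therefore restricts to zero on
$Z_Y$, and comes from the cohomology of $(\caG_1)_{Y\setminus Z_Y}$.

Next, the morphism $\caR\otimes\caM\to\caC\otimes\caM\to\caG_1$ is an
isomorphism outside $Z_Y$. Indeed, source and target vanish on
$A_2\cup W_Y$. At the other points outside $Z_Y$, the map $\pi$ is an
isomorphism and both complexes are $\caR\boxtimes u_*\Q$. It follows that
$(\caG_1)_{Y\setminus Z_Y}\to\caG_1$ factors through $\caR\otimes\caM$.
So the kernel of $H_1\to H_0$ lies in the image of $N^m$. Since
$\Gr_0N^m=0$, the claim follows.

Steps 2 and 3 give $f\phi_Z=\phi_1$.
\end{proof}

\subsection{The heights}
Let $H$ be a framed mixed Hodge structure. The Deligne bigrading lifts
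its framing to vectors $e_H\in I^{0,0}_H$ and
$e_{H^\vee}\in I^{n+1,n+1}_{H^\vee}$. With $\delta_H$ the Deligne
splitting, the two heights of \cite[\S2.3]{BGP2} are
\[
 \Ht_1(H)=\im\langle e_{H^\vee},\overline{e_H}\rangle,\qquad
 \Ht_2(H)=\langle e_{H^\vee},\delta_He_H\rangle .
\]

\begin{cor}
For $i=1,2$, the number $\Ht_i(H_{Z,W})$ equals the height pairing
$\Ht_i(Z,W)=\Ht_i(H^{\mathrm{bl}})$ of \cite{BGP2}.
\end{cor}
\begin{proof}
Morphisms of mixed Hodge structures preserve the bigrading and commute
with conjugation and with $\delta$. So framed morphisms preserve both
heights, and Theorem \ref{thm:comp} applies.
\end{proof}

In particular, the symmetry, the integral formula and the vanishing
results of \cite[\S5.3]{BGP2} hold for the heights of $H_{Z,W}$.

\end{document}
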